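# Universal time delay without spacetime symmetry for null and timelike signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** In static spherically symmetric spacetimes, the weak-field lensing time delay is known to depend at leading order only on the mass $M$ and the post-Newtonian parameter $\gamma$. We prove that this universality needs no symmetry. For null signals we treat radiating spacetimes of Bondi–Sachs type, using no field equations and no bounds on time derivatives. Two exact light rays are shown to arrive, up to a controlled error, at the minimum and the min-max value of an explicit potential. Their delay is the universal one, with a sharp error exponent, whenever the $1/r$ field averages to that of a point mass. For timelike signals the universal formula is proved in stationary spacetimes with no spatial symmetry. It can fail at leading order once the $r^{-2}$ part of the metric depends on time, and we find the extra term.

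## 1. Introduction

The time delay between the images of a lensed source measures distances [1] and tests the geometry around compact objects [2,3]. Real lenses rotate, have irregular shapes and radiate, so one would like to know how much of this structure the delay can see.

Liu and Jia [4] studied this question for gravitational lensing (GL) in static spherically symmetric (SSS) spacetimes. For signals of velocity $v$, their universal leading-order delay can be written as

$$
\Delta t_U=\frac1v\left[\frac{\beta_+^2-\beta_-^2}{2D}+2\nu M\ln\frac{\beta_+}{\beta_-}\right],\qquad
\beta_\pm=\frac{\sqrt{y^2+4\mu MD}\pm y}{2}, \tag{1}
$$

where $\mu=2(\gamma+v^{-2})$ and $\nu=2+\gamma-v^{-2}$. Here $D$ is the reduced distance and $y$ is the distance from the lens to the unlensed line of sight. They asked what happens in less symmetric and in non-stationary spacetimes.

Their method was later extended to the equatorial plane of stationary axisymmetric spacetimes [5] and to inclined rays in Kerr [6]. A further extension gives deflections when a Carter-like constant exists [7]. Teyssandier [8] computed first-order corrections to light travel times for stationary perturbations of a Schwarzschild-like metric, assuming that the perturbed rays exist. Light passing a radiating source has been treated to first order in the field [9,10], and so have massive particles passing a moving Schwarzschild lens [11]. Fermat's principle holds in any spacetime [12], and it has been used to derive lens potentials for non-stationary lenses [13]. To our knowledge, however, the delay between two exact geodesics has not been obtained with a proved error in spacetimes without symmetry.

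In this work we obtain it. Eq. (26) extends the universal delay to light in radiating spacetimes. Eq. (27) extends it to massive particles in stationary spacetimes and gives the term that breaks it under time dependence. The main tool is an estimate of the travel time along every competing causal curve, which requires no control of how fast the metric oscillates. We combine it with the broken-geodesic method from the Morse theory of light rays [14]. Units with $G=c=1$ are used.

## 2. Total travel time in spacetimes without symmetry

Let $(t,\mathbf x)$ be quasi-Cartesian coordinates centred on the lens, with $r=|\mathbf x|$ and $\mathbf n=\mathbf x/r$. The source and the detector are at rest at $\mathbf x_s=(\mathbf y,-z_s)$ and $\mathbf x_d=(\mathbf y,z_d)$. Vectors $\mathbf y,\mathbf b$ in the lens plane $z=0$ have lengths $y,b$. Put

$$
Z=z_s+z_d,\qquad D=\frac{z_sz_d}{Z},\qquad b_0=\sqrt{MD},\qquad \varepsilon=\sqrt{M/D}.
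$$

We fix $K\ge1$ and $0<\sigma<1$, and assume

$$
K^{-1}\le z_s/z_d\le K,\quad y\le Kb_0,\quad K^{-1}\le v\le1,\quad |\gamma|\le K,\quad 1+\gamma v^2\ge K^{-1}. \tag{2}
$$

Metrics are smooth for $r\ge KM$, and nothing is assumed further in. All statements hold for $\varepsilon$ below a threshold. This threshold, the constants $C$ and the constants in $O(\cdot)$ depend only on $K$ and $\sigma$. The symbol $\tilde O$ allows an additional fixed power of $L=\ln(1/\varepsilon)$, and $\langle s\rangle=1+|s|$.

In the derivations we set $b_0=1$, so that $M=\varepsilon$ and $D=1/\varepsilon$. Units are restored in the final results.

### 2.1 Null signals

With $u=t-r$, consider

$$
g=-dt^2+d\mathbf x^2+h,\qquad h=\frac Hr+k,
$$
$$
H=2m\,du^2+2f\,du\,dr+2\,du\,\mathbf U\!\cdot d\mathbf x+\Sigma(d\mathbf x,d\mathbf x). \tag{3}
$$

The coefficients $m,f,\mathbf U,\Sigma$ are smooth functions of $(u,\mathbf n)$. The vector $\mathbf U$ and the symmetric tensor $\Sigma$ are tangent to the sphere. The Bondi–Sachs metric [15] has this form with $f=0$, mass aspect $m$ and shear $\Sigma$. We make two assumptions.

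**(A)** The coefficients $m,f,\mathbf U,\Sigma$ and their first angular derivatives are bounded by $KM$. The Cartesian components of $k$ are bounded by $K(M/r)^{1+\sigma}$.

**(B)** The lens attracts on average. That is, $m_*(u)=(m-f/2)(u,-\hat{\mathbf z})$ satisfies

$$
\int_{\tau_1}^{\tau_2}m_*(-\tau)\frac{d\tau}{\tau}\ge \frac MK\ln\frac{\tau_2}{\tau_1}-KM\qquad (M\le\tau_1\le\tau_2\le b_0).
$$

Condition (B) holds, for example, if $m_*\ge M/K$. No bound is placed on $\partial_uH$ or on any derivative of $k$. The light is emitted at $t=-z_s$.

**The potential.** Take the straight line $t=z$, $\mathbf x=(\mathbf b,z)$, with tangent $\ell=\partial_t+\partial_z$. Let $\theta$ be the polar angle and $w=1-\cos\theta=du/dz$. Then $H(\ell,\ell)=wW$, where

$$
W(u,\theta)=2mw+2f\cos\theta-2U_\theta\sin\theta+(1+\cos\theta)\Sigma_{\theta\theta} \tag{4}
$$

in orthonormal components at the azimuth of $\mathbf b$. By (A), $W$ and $\partial_\theta W$ are $O(\varepsilon)$. Also $W(u,\pi)=4m_*(u)$. The Fermat potential of first-order lens theory [9,16] is

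$$
\Phi(\mathbf b)=\frac{|\mathbf b-\mathbf y|^2}{2D}+\psi(\mathbf b),\qquad \psi=\frac12\int_{-z_s}^{z_d}\frac{wW}{r}\,dz . \tag{5}
$$

In terms of $\tau=r-z=b\tan(\theta/2)$,

$$
\psi=\int_{\tau_d}^{\tau_s}W(-\tau,\theta)\,\frac{\tau\,d\tau}{\tau^2+b^2}, \tag{6}
$$

where $\tau_d=\sqrt{z_d^2+b^2}-z_d$ and $\tau_s=\sqrt{z_s^2+b^2}+z_s$.

Let $\varepsilon\le b\le z_s$. The ranges $\tau<b$ and $\tau>z_s$ contribute $O(\varepsilon)$ to Eq. (6). For $\tau>b$ we have $W=4m_*+O(\varepsilon b/\tau)$. Hence

$$
\psi=4\int_b^{z_s}m_*(-\tau)\frac{d\tau}{\tau}+O(\varepsilon).
$$

By (B), $\Phi$ therefore grows logarithmically as $b$ decreases. It grows quadratically at large $b$. We can thus fix a small $\rho=\rho(K)$ such that

$$
\Phi(\mathbf b)\ge\max_{|\mathbf b'|=1}\Phi(\mathbf b')+\varepsilon\qquad\text{if } \rho\le b\le2\rho\ \text{ or }\ 1/\rho\le b\le z_s . \tag{7}
$$

We also take $\rho$ so small that $2\rho<\beta_\pm<1/\rho$ for all $y\le2K$. Let $\mathcal A$ be the annulus $\rho\le b\le1/\rho$. On it, $\Phi=O(\varepsilon L)$.

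**Localization of causal curves.** A *path* is a piecewise smooth causal curve $c(t)=(t,\mathbf x(t))$ that stays in $r\ge\rho$ and runs from the emission event to $(T,\mathbf x_d)$. Causality gives

$$
|\dot{\mathbf x}|^2\le1-h(\dot c,\dot c)\le1+C\varepsilon/r .
$$

Consider any path with $T\le z_d+\varepsilon L^2$, and let it meet the lens plane at $\mathbf b$ at time $t_*$. Put $s=t-t_*$, $\bar{\mathbf x}=(\mathbf b,s)$, $\bar r=|\bar{\mathbf x}|$ and $\boldsymbol\xi=\mathbf x-\bar{\mathbf x}$. Then

$$
\int|\dot{\boldsymbol\xi}|^2dt=\int(|\dot{\mathbf x}|^2+1)\,dt-2Z\le2(T-z_d)+C\varepsilon\int\frac{dt}{r}. \tag{8}
$$

Since $r\ge\rho$, the right side is $O(1)$. Hence $|z-s|\le C|s|^{1/2}$, and so $r\ge\langle s\rangle/C$. Inserting this back shows that the right side of Eq. (8) is $\tilde O(\varepsilon)$.

Evaluating $\boldsymbol\xi$ at the source and using Cauchy–Schwarz now gives $|\mathbf b-\mathbf y|=\tilde O(1)$. The speed bound, applied before and after $t_*$, shows that $t_*$ and $T-z_d$ are $\tilde O(\varepsilon)$.

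Define $N=\int|\dot{\boldsymbol\xi}|\langle s\rangle^{-1}ds$. Because $\boldsymbol\xi=0$ at $s=0$,

$$
\sup\frac{|\boldsymbol\xi|}{\langle s\rangle}\le N,\qquad \int\frac{|\boldsymbol\xi|}{\langle s\rangle^2}\,ds\le N . \tag{9}
$$

Cauchy–Schwarz gives $N=\tilde O(\varepsilon^{1/2})$. Therefore

$$
r\ge(1-CN)\,\bar r\ge 3b/4\quad\text{along the whole path.} \tag{10}
$$

**Travel time of a path.** Let $\mathbf e(t)$ be the unit direction from $\mathbf x_s$ to $(\mathbf b,0)$ for $t<t_*$, and from $(\mathbf b,0)$ to $\mathbf x_d$ for $t>t_*$. Put $\mathcal E=\int|\dot{\mathbf x}-\mathbf e|^2dt$. Since $\mathbf e-\hat{\mathbf z}=\tilde O(\varepsilon)$, we have $N\le\sqrt{2\mathcal E}+\tilde O(\varepsilon)$.

The integral $\int\mathbf e\cdot\dot{\mathbf x}\,dt$ equals the length of the broken line, which is $Z+\varepsilon|\mathbf b-\mathbf y|^2/2+\tilde O(\varepsilon^3)$. Expanding $\mathcal E$ and using causality therefore gives

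$$
T-z_d\ge\frac\varepsilon2|\mathbf b-\mathbf y|^2+\frac{\mathcal E}2+\frac12\int h(\dot c,\dot c)\,dt+\tilde O(\varepsilon^3), \tag{11}
$$

with equality for null paths.

The term $k$ contributes $O(\varepsilon^{1+\sigma})$ to the integral. In the term $H/r$, we replace $\dot c$ by $\ell$ and $\mathbf x$ by $\bar{\mathbf x}$ while keeping the true retarded time $u$. By (A) and Eq. (9), this costs $O(\varepsilon N)$. What remains is $\int G(u,s)\,w\,ds$, where $G=W/\bar r$ and the angles are those of $\bar{\mathbf x}$. At fixed $u$,

$$
|G|\le C\varepsilon\langle s\rangle^{-1},\qquad |\partial_sG|\le C\varepsilon\langle s\rangle^{-2}.
$$

We must still replace $u$ by its straight-line value $\bar u=s-\bar r$. A Taylor expansion is unavailable, since $G$ may oscillate arbitrarily fast in $u$. Instead we use $w=d\bar u/ds$ and the exact identity

$$
[G(u,s)-G(\bar u,s)]\,w=\frac{d}{ds}\int_{\bar u}^{u}G\,du'-G(u,s)(\dot u-w)-\int_{\bar u}^{u}\partial_sG\,du' . \tag{12}
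$$

Here $|u-\bar u|\le|t_*|+|\boldsymbol\xi|$ and $|\dot u-w|\le|\dot{\boldsymbol\xi}|+2|\boldsymbol\xi|/\bar r$. By Eq. (9), each term on the right integrates to $O(\varepsilon N+\varepsilon|t_*|)$. Moving the limits of $s$ to $-z_s$ and $z_d$ costs $\tilde O(\varepsilon^3)$. Thus

$$
\frac12\int h(\dot c,\dot c)\,dt=\psi(\mathbf b)+O(\varepsilon\sqrt{\mathcal E})+O(\varepsilon^{1+\sigma})+\tilde O(\varepsilon^2). \tag{13}
$$

Finally, $\mathcal E/2-C\varepsilon\sqrt{\mathcal E}\ge-C^2\varepsilon^2/2$. So for every point $\mathbf b$ at which the path meets the lens plane,

$$
T\ge z_d+\Phi(\mathbf b)-C\varepsilon^{1+\sigma}. \tag{14}
$$

Conversely, for $2\rho\le b\le1/\rho$, follow the broken line through $\mathbf b$ at the local speed of light. This null path depends continuously on $\mathbf b$. It has $\dot{\mathbf x}-\mathbf e=O(\varepsilon/r)$, so $T=z_d+O(\varepsilon L)$ and $\mathcal E=O(\varepsilon^2)$. Eqs. (11) and (13) then give

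$$
T=z_d+\Phi(\mathbf b)+O(\varepsilon^{1+\sigma}). \tag{15}
$$

### 2.2 The two light rays

Let $T_1$ be the infimum of the arrival times of all paths. A continuous loop of paths with a common arrival time traces out a sphere in space. We call the loop a *sweep* if this sphere has nonzero degree about the lens. Let $T_2$ be the infimum of the arrival times of sweeps. It is the first time at which the flash can reach the detector around every side of the lens.

The corresponding values of the potential are

$$
\Phi_1=\min_{\mathcal A}\Phi,\qquad \Phi_2=\inf_{\Gamma}\max_{\Gamma}\Phi,
$$

where $\Gamma$ runs over the loops in $\mathcal A$ that wind once around the origin.

**Upper bounds.** By Eq. (7), the minimum point and all nearly optimal loops lie in $b>2\rho$. Take the broken lines through such a loop and let them wait at $\mathbf x_d$ until a common time. They form a double cone around the lens, which is a sweep. Eq. (15) thus gives $T_j\le z_d+\Phi_j+C\varepsilon^{1+\sigma}$ for $j=1,2$.

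**Lower bounds.** For $j=1$ the matching lower bound follows from Eqs. (7) and (14).

For $j=2$, Sard's theorem provides regular values $\lambda<\Phi_2$ arbitrarily close to $\Phi_2$. The level set $\Phi=\lambda$ consists of finitely many disjoint simple closed curves in the interior of $\mathcal A$. None encloses the origin, by the definition of $\Phi_2$. After the discs they bound are removed, the rest of $\mathcal A$ is connected and contains both boundary circles. Hence $\Phi>\lambda$ there.

Join the two circles by an arc in this set, and extend the arc radially to the origin and to infinity. Every sweep meets the extended arc, because its degree is nonzero about the origin and zero about distant points. Eqs. (7) and (14) then give $T_2\ge z_d+\lambda-C\varepsilon^{1+\sigma}$.

**Both times are attained by light rays.** Put $T_*=z_d+\Phi_2+\varepsilon/2$, which exceeds $T_1$ and $T_2$. By Eqs. (7), (10) and (14), every path with $T\le T_*$ stays in $r\ge3\rho/2$. The artificial boundary $r=\rho$ is therefore never touched.

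Divide $[-z_s,T]$ into a large fixed number of equal steps $\delta t$. A *chain* is a choice of positions $\mathbf x_i$ at these times, from $\mathbf x_s$ to $\mathbf x_d$, with $|\mathbf x_i|>5\rho/4$ and $|\mathbf x_{i+1}-\mathbf x_i|<3\,\delta t$. By compactness, we can take $\delta t$ so small that consecutive events lie in a convex normal neighbourhood.

Join consecutive events by the short geodesic, with affine parameter in $[0,1]$ and tangent $V_i$, and put $\Omega_i=g(V_i,V_i)/2$. This is a smooth function of the two end events $q_i,q_{i+1}$, with variation $g(V_i(1),\delta q_{i+1})-g(V_i(0),\delta q_i)$.

Let $X_T$ be the set of chains with all $\Omega_i\le0$. Each such chain is a path. Conversely, sampling a path gives such a chain, since events joined by a causal curve within a convex normal neighbourhood are joined by a causal geodesic [17]. Sampling preserves the degree of a sweep. The chains in $X_T$ with $T\le T_*$ form a compact set, because they obey $|\mathbf x_i|\ge3\rho/2$ and $|\mathbf x_{i+1}-\mathbf x_i|\le2\,\delta t$.

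Suppose that no path arriving at $T_j$ is a null geodesic. At a chain in $X_{T_j}$, consider a relation $\sum\lambda_i\,d\Omega_i=0$ among the links with $\Omega_i=0$. Here $\lambda_i\ge0$, the other links have $\lambda_i=0$, and $d$ acts on the inner positions.

At each inner node, the covectors of $\lambda_{i-1}V_{i-1}(1)$ and $\lambda_iV_i(0)$ then have equal spatial components. Each is zero or future null, and the slices of constant $t$ are spacelike, so the two covectors are equal. If any $\lambda_i$ were positive, all would be, and the chain would be an unbroken null geodesic. Hence all $\lambda_i$ vanish.

Zero is thus outside the convex hull of these differentials, so some displacement strictly decreases every vanishing $\Omega_i$. A partition of unity gives a compactly supported vector field with this property on all of $X_{T_j}$. Its time-one flow carries $X_{T_j}$ into a compact set on which every $\Omega_i$ is negative.

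By compactness there is then a $\kappa>0$ such that the same flow carries $X_T$ into $X_{T_j-\kappa}$ whenever $T_j\le T\le T_j+\kappa$. The flow is a homotopy that avoids the lens, so it preserves degrees. This contradicts the definition of $T_j$.

We have proved the following. *Under (2), (A) and (B), two exact null geodesics from the emission event reach the detector at*

$$
T_j=z_d+\Phi_j+O(M\varepsilon^\sigma),\qquad j=1,2. \tag{16}
$$

They are necessarily distinct when $T_1\ne T_2$.

### 2.3 Timelike signals

The arrival time of a particle of given energy is not an extremum over causal curves, so here we need bounds on derivatives. We take

$$
g=-dt^2+d\mathbf x^2+h,\qquad h=\frac{2M}{r}(dt^2+\gamma\,d\mathbf x^2)+k, \tag{17}
$$
$$
|k|+r|\partial k|\le K(M/r)^{1+\sigma},\qquad |\partial_tk|+r|\partial\partial_tk|\le KM^2/r^3 . \tag{18}
$$

The tensor $k$ may otherwise depend on time and direction in any way.

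Normalize the tangent $V$ by $g(V,V)=-(1-v^2)$, and let $p=g(V,\cdot)$ and $E=-p_t$. The signal leaves at $t=-z_s/v$ with $E=1$ and $p_z>0$. It is *aimed at* $\mathbf b\in\mathcal A$ if initially $\mathbf p_\perp=v(\mathbf b-\mathbf y)/z_s$. The case $v=1$ is included. With $z$ as the parameter, the geodesic equation is

$$
\frac{dp_\alpha}{dz}=\frac{(\partial_\alpha h)(V,V)}{2V^z}. \tag{19}
$$

Put $V_0=\partial_t+v\partial_z$ and $\bar r=\sqrt{b^2+z^2}$. As long as $r\ge\bar r/2$ and $|V-V_0|\le v/2$, the right side of Eq. (19) is $O(\varepsilon\langle z\rangle^{-2})$. So $p$ changes by $O(\varepsilon/\langle z\rangle)$ for $z\le0$ and by $O(\varepsilon)$ for $z\ge0$. It follows that $V=V_0+O(\varepsilon)$ and that the worldline is within $\tilde O(\varepsilon\langle z\rangle)$ of the line $(z/v,\mathbf b,z)$. These bounds improve the two conditions, which therefore hold up to $z=z_d$.

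**Lens equation.** The transverse part of Eq. (19) is $-\tfrac12v\mu\varepsilon\,\mathbf b/\bar r^3$, up to terms whose absolute integral is $O(\varepsilon^{1+\sigma})$. Hence both $\mathbf V_\perp/v$ and $d\mathbf x_\perp/dz$ equal

$$
\frac{\mathbf b-\mathbf y}{z_s}-\frac{\mu\varepsilon\,\mathbf b}{2b^2}\Big(1+\frac z{\bar r}\Big)+O(\varepsilon^{1+\sigma}). \tag{20}
$$

A second integration gives

$$
\frac{z_s}{Z}\,[\mathbf x_\perp(z_d)-\mathbf y]=\mathbf b-\frac{\mu\mathbf b}{b^2}-\mathbf y+\boldsymbol\zeta(\mathbf b),\qquad|\boldsymbol\zeta|\le C\varepsilon^\sigma, \tag{21}
$$

with $\boldsymbol\zeta$ continuous. The signal reaches the detector exactly when this vanishes. Such a signal has $|b-\mu/b|=y+O(\varepsilon^\sigma)$. Since $\beta_+\beta_-=\mu$, for one choice of sign it satisfies

$$
b=\beta_\pm+O(\varepsilon^\sigma),\qquad|\mathbf b-\mathbf y|=\beta_\mp+O(\varepsilon^\sigma). \tag{22}
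$$

Both signs occur if $y>C\varepsilon^\sigma$. Indeed, the points $\mathbf b_\pm(\mathbf y')=\pm\beta_\pm(y')\,\mathbf y'/y'$ solve $\mathbf b-\mu\mathbf b/b^2=\mathbf y'$. The map $\mathbf y'\mapsto\mathbf y-\boldsymbol\zeta(\mathbf b_\pm(\mathbf y'))$ sends the disc $|\mathbf y'-\mathbf y|\le C\varepsilon^\sigma$ continuously into itself. Brouwer's theorem gives a fixed point, and hence a zero of Eq. (21).

**Travel time.** By Eqs. (18) and (19), $dE/dz=O(\varepsilon^2\langle z\rangle^{-3})$, so $E-1=O(\varepsilon^2)$. With $a=h(V,\partial_t)$ we have exactly

$$
V^t=E+a,\qquad (V^z)^2=v^2+(V^t)^2-1-|\mathbf V_\perp|^2-h(V,V).
$$

Each correction here is $O(\varepsilon/\langle z\rangle)$, because $\langle z\rangle\le C/\varepsilon$. Expanding $V^t/V^z$ gives

$$
v\frac{dt}{dz}=1-\frac{1-v^2}{v^2}(E-1+a)+\frac{|\mathbf V_\perp|^2+h(V,V)}{2v^2}+O\Big(\frac{\varepsilon^2}{\langle z\rangle^2}\Big).
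$$

For a signal that reaches the detector, the terms integrate as follows, each with error $O(\varepsilon^{1+\sigma})$.

- We may set $a=2\varepsilon/\bar r$ and $h(V,V)=2\varepsilon(1+\gamma v^2)/\bar r$. Together they give $\nu\varepsilon\ln(4z_sz_d/b^2)$.
- By Eqs. (20) and (21), $\mathbf V_\perp/v$ equals $(\mathbf b-\mathbf y)/z_s$ for $z<0$ and $-(\mathbf b-\mathbf y)/z_d$ for $z>0$, up to $O(\varepsilon^{1+\sigma}+\varepsilon\langle z\rangle^{-2})$. This term gives $\varepsilon|\mathbf b-\mathbf y|^2/2$.
- We have $\int(E-1)\,dz=\int(z_d-z)\,dE=z_d\int dE+O(\varepsilon^2)$. By Eq. (18), $dE$ may be evaluated on the straight line.

The arrival time is therefore

$$
T=\frac{z_d}{v}+\frac1v\left[\frac{|\mathbf b-\mathbf y|^2}{2D}+\nu M\ln\frac{4z_sz_d}{b^2}\right]+J(\mathbf b)+O(M\varepsilon^\sigma), \tag{23}
$$
$$
J(\mathbf b)=\frac{(1-v^2)\,z_d}{2v^4}\int_{-\infty}^{\infty}(\partial_tk)(V_0,V_0)\Big|_{(z/v,\,\mathbf b,\,z)}\,dz . \tag{24}
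$$

## 3. Time delay in GL

We begin with light. Suppose first that $\psi$ depends only on $b$. On each circle about the origin, $\Phi$ is smallest in the direction of $\mathbf y$ and largest in the opposite direction. Every winding loop crosses the opposite half-line. Hence

$$
\Phi_{1,2}=\min_\beta\left[\frac{(\beta\mp y)^2}{2D}+\psi(\beta)\right]. \tag{25}
$$

Replacing $r$ by $r-\gamma M$ and $t$ by $t+(1+\gamma)M\ln(r/M)$ turns the metric (17) into the form (3), with

$$
H_0=2M\,du^2+2(1-\gamma)M\,du\,dr .
$$

For this point-mass field $W_0=2M(1-\gamma\cos\theta)$, and Eq. (5) gives

$$
\psi_0=2(1+\gamma)M\ln(2z_s/b)-2\gamma M+O(M\varepsilon^2).
$$

The minimizers in Eq. (25) are then $\beta_\pm$, and $\Phi_2-\Phi_1$ is $\Delta t_U$ at $v=1$, up to the same error.

Now let $H$ be general. Let $\mathcal R(\tau)$ be the maximum over the sphere of the absolute values of the coefficients of $\int_{-\tau}^0(H-H_0)\,du$ and of their first angular derivatives. Define

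$$
\omega=\frac{b_0}{M}\int_0^\infty\frac{\mathcal R(\tau)\,d\tau}{(b_0+\tau)^3}.
$$

This number measures how far the time average of $H$, over the recent past of duration about $b_0$, is from $H_0$. It can be small even when $H-H_0$ is as large as $H_0$.

Put $R(\tau,\theta)=\int_0^\tau(W-W_0)(-\tau',\theta)\,d\tau'$ and $\chi=\tau/(\tau^2+b^2)$. In units $b_0=1$ and for $\mathbf b\in\mathcal A$,

$$
\chi'=-\langle\tau\rangle^{-2}+O(\langle\tau\rangle^{-3}),\qquad \chi\theta'=O(\langle\tau\rangle^{-3}),\qquad \pi-\theta=O(\langle\tau\rangle^{-1}).
$$

Also $|R|+|\partial_\theta R|\le C\mathcal R\le C\varepsilon\tau$, while $\tau_d$ and $\tau_s-2z_s$ are $O(\varepsilon)$. Integrating Eq. (6) by parts gives

$$
\begin{aligned}
\psi-\psi_0&=\big[R\chi\big]_{\tau_d}^{\tau_s}-\int_{\tau_d}^{\tau_s}(R\chi'+\chi\theta'\partial_\theta R)\,d\tau\\
&=\frac{R(2z_s,\pi)}{2z_s}+\int_0^{2z_s}\frac{R(\tau,\pi)}{\langle\tau\rangle^2}\,d\tau+O(\varepsilon\omega+\varepsilon^2).
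\end{aligned}
$$

The first two terms do not depend on $\mathbf b$, so they cancel in $\Phi_2-\Phi_1$. Together with Eq. (16), this proves the first main result. *In every spacetime (3) satisfying (2), (A) and (B),*

$$
\boxed{\,T_2-T_1=\Delta t_U\big|_{v=1}+O\big(M\varepsilon^\sigma+M\omega\big).} \tag{26}
$$

The bound is uniform down to exact alignment, $y=0$.

For timelike signals, substituting Eq. (22) into Eq. (23) proves the second main result. *Let the spacetime (17) satisfy (2) and (18), and let $y>C\varepsilon^\sigma b_0$. Then signals of both signs in Eq. (22) reach the detector. For any such pair, aimed at $\mathbf b_+$ and $\mathbf b_-$,*

$$
\boxed{\,\Delta t=\Delta t_U+J(\mathbf b_-)-J(\mathbf b_+)+O(M\varepsilon^\sigma).} \tag{27}
$$

*In particular, $\Delta t=\Delta t_U+O(M\varepsilon^\sigma)$ for all velocities if $k$ is independent of time.*

To compare with Ref. [4], put $\eta=4\mu MD/y^2$, where $y\simeq D\phi_0$ in terms of the source angle used there. Eq. (1) becomes

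$$
\Delta t_U=\frac{4M(1+\gamma v^2)}{v^3\eta}\sqrt{1+\eta}+\frac{2M[1-v^2(2+\gamma)]}{v^3}\ln\Big(1-\frac{2}{1+\sqrt{1+\eta}}\Big),
$$

which is the formula found there. Converting to the detector's proper time multiplies the delays by $1+O(\varepsilon^2)$.

The term $J$ has a simple origin. A time-dependent lens changes the energy of the signal, as in the Rees–Sciama effect [18], here by a fraction of order $M^2/b_0^2=M/D$. Light keeps its speed, but a massive particle does not. Over the remaining distance $z_d$, its change of speed builds up a delay of order $M$.

## 4. Application of the results

**Stationary lenses.** Every SSS metric of Ref. [4] has the form (17) after a constant shift of $r$. So does every stationary asymptotically flat vacuum solution of positive mass in suitable coordinates, with $\gamma=1$ and $k=O(r^{-2})$ [19]. For all these, Eq. (27) holds with $J=0$ and any $\sigma<1$, for every orientation of the lens. This includes non-integrable spacetimes such as the Zipoy–Voorhees family, which lie outside the method of Ref. [7]. The spin term found in Ref. [5] is of order $M\varepsilon$, consistent with our bound.

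**Radiating lenses.** Suppose $H-H_0$ has period $P$ and zero mean, and that its coefficients and their angular derivatives are at most $A$. Then $\mathcal R\le AP$ and $\omega=O(AP/Mb_0)$. For $P=O(M)$ this is $O(\varepsilon)$, even if the waves are as strong as the Newtonian field.

**A lens that loses mass.** The Vaidya metric has $H=2m(u)\,du^2$ and $k=0$. Eq. (6) becomes

$$
\psi(b)=4\int_{\tau_d}^{\tau_s}\frac{m(-\tau)\,\tau^3\,d\tau}{(\tau^2+b^2)^2}.
$$

Eqs. (16) and (25) then give the delay for any smooth mass history with $M/K\le m\le KM$, however abrupt. For example, let the mass fall from $M_i$ to $M_f$ during a time $O(M)$ around $u=-\tau_0$, with $0\le\tau_0\le z_s$. Up to a constant and $O(M\varepsilon)$,

$$
\psi=-4M_f\ln b-2(M_i-M_f)\left[\ln(b^2+\tau_0^2)+\frac{b^2}{b^2+\tau_0^2}\right].
$$

The delay measures $M_i$ when $\tau_0\ll b_0$ and $M_f$ when $\tau_0\gg b_0$. In between, the potential is not that of any point mass.

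**Sharpness of the error.** Take $H=H_0$ and $k=(M/r)^{1+\sigma}dt^2$. This $k$ is static and its derivatives are controlled, so it can be moved to the straight line in Eq. (13) at cost $O(\varepsilon N)$. It adds $c_\sigma M^{1+\sigma}b^{-\sigma}+O(M\varepsilon^{2\sigma})$ to $\psi$, where $c_\sigma=\int_0^\infty(1+x^2)^{-(1+\sigma)/2}dx$. The remaining error is $\tilde O(M\varepsilon)$. Eq. (25) gives

$$
T_2-T_1-\Delta t_U=c_\sigma M^{1+\sigma}\big(\beta_-^{-\sigma}-\beta_+^{-\sigma}\big)+o(M\varepsilon^\sigma).
$$

For $y=b_0$ this is of exact order $M\varepsilon^\sigma$, so the exponent in Eq. (26) cannot be improved.

**Failure of universality for massive particles.** The tensor $k=q\,(M/r)^2\tanh(t/r)\,dt^2$, with constant $q$, satisfies Eq. (18). Substituting $x=z/\bar r$ in Eq. (24) gives

$$
\Delta t=\Delta t_U+q\,\frac{1-v^2}{v^3}\tanh\Big(\frac1v\Big)M^2z_d\Big(\frac1{\beta_-^2}-\frac1{\beta_+^2}\Big)+O(M\varepsilon^\sigma).
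$$

For $q\neq0$, $v<1$ and $y=b_0$, the second term is a nonzero multiple of $M$, of the same order as $\Delta t_U$. A parameter entering the metric at order $r^{-2}$ thus changes the leading delay of massive particles, while that of light stays universal.

If instead $|\partial_tk|\le K(M/r)^{2+\sigma}/r$, then Eq. (24) gives $J=O(M\varepsilon^\sigma)$. The decay $\partial_tg\sim r^{-3}$ is therefore the exact power-law threshold for timelike universality.

## 5. Conclusions

The universal time delay of Ref. [4] does not rely on symmetry. For light it holds in radiating spacetimes of Bondi–Sachs type whose $1/r$ field averages to that of a point mass, with the error given in Eq. (26). When the average differs, Eq. (16) still determines the delay. For massive particles it holds in stationary spacetimes of the form (17), and time dependence at order $r^{-2}$ adds the explicit leading term in Eq. (27).

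The results concern comparable source and detector distances and sources within a bounded number of Einstein radii. Assumptions (A) and (B) do not exclude additional images created by fine structure in the metric, so Eq. (26) refers to the two distinguished rays of Section 2.2. Under Eq. (18), every signal aimed into $\mathcal A$ is accounted for. Massive particles in a time-dependent $1/r$ field and asymptotically non-flat spacetimes are not covered.
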